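# Recognizing clique-width seven is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clique-width of a graph is the least number of labels with which it can be built by disjoint unions, joins of label classes, and relabellings. For which fixed $k$ can the graphs of clique-width at most $k$ be recognized in polynomial time? Recently, Szeider announced an algorithm for $k\le 6$ and Balabán proved NP-completeness for $k=92$. We close the gap by proving that the problem is NP-complete for every fixed $k\ge 7$, even when the input comes with a $(k+1)$-expression. We first show that, without spending any additional label, one can force small vertex sets to be built separately and forbid prescribed vertices from sharing a label. We then use these constraints to encode, with seven labels, the problem of cutting a binary tree into subtrees of given sizes.

## 1 Introduction

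**Clique-width.** A *$k$-expression* builds a graph whose vertices carry labels from $\{1,\dots,k\}$, using four operations:

1. create a labelled vertex;
2. take the disjoint union of two labelled graphs;
3. for $i\ne j$, add all edges between the vertices labelled $i$ and those labelled $j$;
4. change every label $i$ into $j$.

The *clique-width* $\mathsf{cw}(G)$ is the least $k$ such that some $k$-expression builds $G$ [5, 8]. Once a $k$-expression is known, any fixed $\mathsf{MSO}_1$ property can be tested in linear time [7]. This raises the question of how hard it is to find one.

**Computing clique-width.** Corneil, Habib, Lanlignel, Reed, and Rotics [4] recognize the graphs of clique-width at most three in polynomial time. Fellows, Rosamond, Rotics, and Szeider [10] proved that deciding $\mathsf{cw}(G)\le k$ is NP-complete when $k$ is part of the input, and asked what happens when $k$ is fixed. For a long time, the known algorithms for fixed $k\ge 4$ were either approximate [16] or restricted to special inputs, such as graphs of bounded treewidth [9].

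Two results of 2026 bear on this question. A preprint of Szeider [18] announces that clique-width up to $6$ can be computed in polynomial time. Balabán [1] proved that deciding $\mathsf{cw}(G)\le 92$ is NP-complete, without trying to minimize the constant. These results leave the values $7\le k\le 91$ open.

**The dealternation technique.** Many width parameters are computed by showing that an optimal decomposition need not alternate often between the two sides of a simple cut. This principle underlies the typical sequences of Bodlaender and Kloks [2] and the dealternation lemmas of [3, 14]. Kwon [15] recently applied it to module-width and obtained a fixed-parameter $2$-approximation of clique-width. The principle relies on the costs of the two sides being essentially additive. For clique-width they need not be, because the two operands of a union may share labels. We show that seven labels are enough to turn this sharing into hardness.

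**Our result.** We settle all the remaining values of $k$.

**Theorem 1.** *For every fixed $k\ge 7$, it is NP-complete to decide whether a graph has clique-width at most $k$. This holds even if the graph is given together with a $(k+1)$-expression.*

The proof uses neither [1] nor [18]. Together with [18], Theorem 1 gives a dichotomy: unless $\mathsf P=\mathsf{NP}$, the graphs of clique-width at most $k$ can be recognized in polynomial time if and only if $k\le 6$.

**Our techniques.** With so few labels, none can be reserved for gadgets that control the shape of an expression. We therefore work with *annotated graphs*. Their vertices are coloured, and vertices of different colours may not share a label. Their vertices are also grouped into *atoms*, each of which must be built by a subexpression of its own. Section 3 removes both constraints without changing $k$.

Section 4 encodes a binary tree $T$ by a *host* graph and a list of sizes by a *guest* graph. Wherever the guest is present, it occupies at least one label. With the other six, the host can only be built along $T$, and it needs at least five labels at all times. The guest consists of small pieces, each of which needs two labels when it first meets the host. This forces one piece to enter at each leaf of $T$. Finally, at every internal node of $T$ the host needs six labels at some moment. The guest then has only one, which forces its connected components to occupy disjoint rooted subtrees.

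The closest earlier work is [1]. That reduction also packs connected pieces into a host, which there is a path divided into intervals. It also takes many copies of a graph in order to keep vertex roles apart, and bounds the number of copies split by a subexpression. Our Lemma 5 is a version of the latter device that needs a single spare label.

**Consequences.** Assume $\mathsf P\neq\mathsf{NP}$. By Theorem 1, no algorithm running in time $n^{f(\mathsf{cw}(G))}$ approximates clique-width within a factor smaller than $8/7$. By [7], for no $k\ge7$ is the class of graphs of clique-width at most $k$ definable in $\mathsf{MSO}_1$.

## 2 Preliminaries and definitions

**Graphs and trees.** Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Two vertex sets are *complete* to each other if every vertex of one is adjacent to every vertex of the other. In particular, they are disjoint. A *binary tree* is a rooted tree in which each internal node has exactly two children. We write $u\le v$ if $u$ is $v$ or a descendant of $v$. The *clade* of $v$ is the set of leaves $s\le v$.

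### 2.1 Derivations

We use a description of clique-width by nested partitions, in the spirit of [6, 12].

**Definition 1 (Derivation).** A *$k$-derivation* of $G$ is a binary tree whose nodes are subsets of $V(G)$. The root is $V(G)$, the leaves are the singletons, and each internal node is the disjoint union of its children. Each node is partitioned into at most $k$ *blocks*. An edge *crosses* an internal node $X$ if it has one end in each child of $X$. For every internal node $X$ we require:

- **(D1)** each block of a child of $X$ is contained in a block of $X$;
- **(D2)** if an edge crosses $X$, then the blocks of $X$ containing its ends are complete to each other.

Any two nodes are either disjoint or nested.

**Lemma 1.** *A graph has clique-width at most $k$ if and only if it has a $k$-derivation. A $k$-derivation can be turned into a $k$-expression in polynomial time.*

*Proof.* Given an expression, take as nodes the singletons and the vertex sets of its unions. Take as blocks the label classes right after the union. Label classes are never split, so (D1) holds. A crossing edge is created by a later join, which makes the two blocks complete to each other. So (D2) holds.

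Conversely, we build $G[X]$ recursively for a node $X$ and any prescribed assignment $\lambda$ of labels to its blocks. Choose an injective assignment that agrees with $\lambda$ on one block for each label used by $\lambda$. Build both children with the labels that they inherit from it by (D1), and take their union. Join each pair of blocks linked by a crossing edge. By (D2), this adds only edges of $G$. Finally, relabel to obtain $\lambda$. ∎

**Lemma 2.** *Let $u,u'$ lie in the same block of a node $X$, and let $uw$ be an edge. If no child of $X$ contains both $u$ and $w$, then $u'w$ is an edge. In particular, if $Y$ is $X$ or a child of $X$, then two vertices of $Y$ in the same block of $X$ have the same neighbours outside $Y$.*

*Proof.* The edge $uw$ crosses $X$ or an ancestor of $X$. By (D1), $u$ and $u'$ share a block of that node. Now apply (D2). ∎

**Restrictions.** Let $\mathsf D$ be a $k$-derivation of $G$ and let $\emptyset\ne S\subseteq V(G)$. The nonempty sets $X\cap S$, for $X$ a node of $\mathsf D$, form a binary tree. Give each such set $K$ the partition induced by the lowest node $X$ with $X\cap S=K$. The result is a $k$-derivation of $G[S]$, denoted by $\mathsf D|_S$.

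### 2.2 Partitions into clades

The input of **Clade Partition** is a binary tree $T$ with at least two leaves, and positive integers $n_1,\dots,n_m$ whose sum is the number of leaves. The question is whether the leaves can be partitioned into $m$ clades of sizes $n_1,\dots,n_m$. The problem is akin to unordered tree inclusion [13]. We give a direct hardness proof.

**Lemma 3.** *Clade Partition is NP-hard.*

*Proof.* We reduce from Exact Cover by 3-Sets [11]. We are given $n\ge t\ge 1$ triples in $[N]$, where $N=3t$, and we ask whether $t$ of them cover $[N]$.

For $i\in[N]$, let $T_i$ be a binary tree with $w_i=10N+i$ leaves in which both children of the root have at most $6N$ leaves below them. For each triple $\{a,b,c\}$, form the *gadget* $(((T_a,T_b),T_c),T')$, where $T'$ is any binary tree with $4N-a-b-c$ leaves. Each gadget has $34N$ leaves. Combine the gadgets arbitrarily into one binary tree $T$. The clades of size $34N$ are exactly the leaf sets of the gadgets, and those of size $w_i$ are exactly the leaf sets of the copies of $T_i$.

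The prescribed sizes are $n-t$ copies of $34N$, the numbers $w_1,\dots,w_N$, and $34Nt-\sum_i w_i$ copies of $1$. The last count is positive, because $\sum_i w_i\le 33Nt$.

A partition with these sizes exists if and only if we can set aside $n-t$ gadgets and find a copy of every $T_i$ in the other $t$. This happens if and only if $t$ triples cover $[N]$. ∎

## 3 Annotated graphs

Throughout this section, $k\ge3$ is fixed.

**Definition 2 (Annotated graph).** An *annotated graph* $\mathbf G$ is a graph $G$ with a vertex colouring, not necessarily proper, and a partition of $V(G)$ into *atoms*. A derivation is *monochromatic* if each of its blocks has a single colour. It is *faithful* if, in addition, every atom is a node.

In a faithful derivation, each node is contained in an atom or is a union of atoms. A coloured graph is *well connected* if its edges with differently coloured ends form a connected spanning subgraph.

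**Definition 3 (Admissibility).** An annotated graph is *$k$-admissible* if:

1. it uses at most $k-1$ colours;
2. each atom has at most $k-2$ vertices and contains a designated *pivot*, which has no neighbour in that atom;
3. $G$ has an edge with differently coloured ends, and $G$ becomes well connected when each pivot is made adjacent to the rest of its atom.

**Theorem 2.** *From a $k$-admissible annotated graph $\mathbf G$, one can construct in polynomial time a graph $G^*$ such that $\mathsf{cw}(G^*)\le k$ if and only if $\mathbf G$ has a faithful $k$-derivation. Moreover, for $k'\ge k$, a faithful $k'$-derivation of $\mathbf G$ can be turned into a $k'$-expression of $G^*$ in polynomial time.*

Theorem 2 follows from Lemma 1 by applying first Lemma 6 and then Lemma 5 below.

### 3.1 Splitting many copies

A set *splits* a graph if it contains some but not all of its vertices. Trees of maximum degree three have unbounded pathwidth [17]. Fix such a tree $F_0$ of pathwidth at least $4k$.

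**Lemma 4.** *Let $F$ be the disjoint union of $kn$ copies of $F_0$. Every $k$-derivation of $F$ has $n$ pairwise disjoint nodes with more than $k$ vertices each.*

*Proof.* Call a node *large* if it has more than $k$ vertices, and *branching* if both its children are large.

We first show that every $k$-derivation of $F_0$ has a branching node. Otherwise, descending from the root always to a largest child gives nodes $X_0\subset\dots\subset X_t=V(F_0)$ with $|X_0|=1$ and $|X_i\setminus X_{i-1}|\le k$. Let $\partial X_i$ be the set of vertices of $X_i$ with a neighbour outside $X_i$. By Lemma 2, those in one block have a common neighbour, so $|\partial X_i|\le3k$. The sets $\partial X_{i-1}\cup(X_i\setminus X_{i-1})$ then form a path-decomposition of width less than $4k$, a contradiction.

Now take a $k$-derivation of $F$. Restricting it to any copy of $F_0$ yields a branching node of the whole derivation whose children both split that copy. A node that splits a copy contains a vertex of it with an outside neighbour. By Lemma 2, such vertices from different copies lie in different blocks. Hence a node splits at most $k$ copies, and there are at least $n$ branching nodes. Therefore there are more than $n$ minimal large nodes, and these are pairwise disjoint. ∎

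The next lemma uses the same counting of split copies to remove the colours.

**Lemma 5 (Colours).** *Let $G$ be a well connected graph with at least two vertices and at most $k-1$ colours. One can construct in polynomial time a graph $G^*$ such that:*

1. *for $k'\ge k$, a monochromatic $k'$-derivation of $G$ yields a $k'$-derivation of $G^*$ in polynomial time;*
2. *if $G^*$ has a $k$-derivation, then $G$ has a monochromatic $k$-derivation.*

*Proof.* Let $1,\dots,c$ be the colours that occur, and let $G_0=G$. Obtain $G_i$ from $2k+1$ disjoint copies of $G_{i-1}$ by adding all edges between vertices of colour $i$ in different copies. Set $G^*=G_c$. Note that $G_{i-1}$ remains connected when the edges with both ends of colour $i$ are deleted.

For (1), suppose that $G_{i-1}$ has a monochromatic $k'$-derivation. Unite the copies one at a time. At each union, use the colour classes as blocks, except that colour $i$ is divided into its old and new vertices. This uses $c+1\le k$ blocks and gives a monochromatic $k'$-derivation of $G_i$.

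For (2), say that a derivation *isolates* colour $i$ if no block contains both this colour and another. Let $\mathsf D$ be a $k$-derivation of $G_i$. We show that its restriction to some copy of $G_{i-1}$ isolates $i$. Restriction preserves the isolation of other colours, so (2) follows by taking $i=c,\dots,1$.

Let $X$ be a minimal node containing an entire copy $C$, and let $Y$ be a child of $X$. Each copy that meets $Y$ is split by $Y$. It therefore has an edge $uv$ with $u\in Y$ and $v\notin Y$ whose ends do not both have colour $i$. Let $uv$ and $u'v'$ be such edges in different copies. If $u$ and $u'$ shared a block of $Y$, then $uv'$ and $u'v$ would be edges by Lemma 2, and all four vertices would have colour $i$. Thus $Y$ meets at most $k$ copies, and $X$ meets at most $2k$.

Some copy is therefore disjoint from $X$. A vertex of colour $i$ in that copy is adjacent to exactly those vertices of $C$ that have colour $i$. By Lemma 2 and (D1), $\mathsf D|_{V(C)}$ isolates $i$. ∎

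### 3.2 Removing the atoms

**Lemma 6 (Atoms).** *From a $k$-admissible annotated graph $\mathbf G$, one can construct in polynomial time a well connected graph $G'$ with the same colours such that:*

1. *for $k'\ge k$, a faithful $k'$-derivation of $\mathbf G$ yields a monochromatic $k'$-derivation of $G'$ in polynomial time;*
2. *if $G'$ has a monochromatic $k$-derivation, then $\mathbf G$ has a faithful $k$-derivation.*

*Proof.* Let $n$ be the number of atoms and let $F$ be the forest of Lemma 4. The vertex set of $G'$ is $V(G)\times V(F)$, and $(u,s)$ has the colour of $u$. The edges are the pairs $(u,s)(v,t)$ such that one of the following holds:

- $uv\in E(G)$;
- $s=t$, and $u$ is the pivot of the atom containing $v\neq u$;
- $u=v$ is a pivot and $st\in E(F)$.

By admissibility, each layer $V(G)\times\{s\}$ is well connected. An edge of $G$ with differently coloured ends links all the layers, so $G'$ is well connected. The *fibre* of $u$ is $\{u\}\times V(F)$.

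For (1), let $A$ be an atom with pivot $o$, and root each component of $F$. We derive $A\times V(F)$ bottom-up. Each layer $A\times\{s\}$ is derived with singleton blocks. When the subtree of a child $t$ is attached to the part already built at its parent $s$, the blocks are:

- $\{(o,s)\}$ and $\{(o,t)\}$;
- the remaining present vertices of the fibre of $o$;
- the present vertices of each other fibre.

These are at most $|A|+2\le k$ blocks. Apart from $(o,s)(o,t)$, the crossing edges come from edges of $G[A]$, and hence join fibres that are complete to each other. Next, unite the components of $F$, with one block for each fibre. Above the atoms, follow the faithful derivation of $\mathbf G$, multiplying each node and each block by $V(F)$.

For (2), let $\mathsf D$ be a monochromatic $k$-derivation of $G'$, and let $A$ be an atom with pivot $o$. The fibre $O$ of $o$ induces a copy of $F$. By Lemma 4 applied to $\mathsf D|_O$, there are $n$ pairwise disjoint nodes of $\mathsf D$, each containing more than $k$ vertices of $O$. Call them the *candidates* of $A$.

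In a candidate $X$, two distinct vertices $(o,s)$ and $(o,t)$ share a block. For $u\in A\setminus\{o\}$, the vertex $(u,s)$ is adjacent to the first but not to the second. It lies in $X$ by Lemma 2. Thus $X$ contains the set
$$\{(o,t)\}\cup\{(u,s): u\in A\setminus\{o\}\},$$
which induces a copy of $G[A]$.

We now choose pairwise disjoint candidates, one for each atom. Repeatedly take a smallest remaining candidate and assign it to its atom. Discard the other candidates of that atom, and all candidates that meet the chosen one. A remaining candidate that meets the chosen one contains it, so each other atom loses at most one candidate per round. Hence all $n$ atoms receive a candidate.

Let $S$ be the union of the copies of the atoms in the chosen candidates. Then $G'[S]$ is a copy of $G$, and the copy of each atom is a node of $\mathsf D|_S$. So $\mathsf D|_S$ is faithful. ∎

## 4 Hardness with seven labels

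We encode an instance of Clade Partition by an annotated graph and prove that the encoding is complete and sound. We then extend it to larger $k$.

### 4.1 Encoding a tree and a list of sizes

Fix an instance $(T,n_1,\dots,n_m)$, and let $r$ be the root of $T$. Whenever $v$ is an internal node, $y$ and $z$ denote its first and second child. We construct an annotated graph $\mathbf G$ with six colours $\mathsf L,\mathsf P,\mathsf Q,\mathsf R,\mathsf P',\mathsf Q'$.

**The host.** For each leaf $s$, create a vertex $\ell_s$ of colour $\mathsf L$. Put $L_v=\{\ell_s: s\le v\}$ and $L=L_r$. The other host vertices are listed below. Each such vertex $w$ is adjacent to all of $L$ except for a set $\mu(w)$.

| node $v$ | vertices | colours | $\mu$ |
|---|---|---|---|
| leaf | $p_v,\ q_v$ | $\mathsf P,\ \mathsf Q$ | $L_v$ |
| internal | $e_v,\ g_v$ | $\mathsf P,\ \mathsf P$ | $L_y$ |
| internal | $f_v$ | $\mathsf P$ | $L_z$ |
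| $v\ne r$, with sibling $u$ | $p'_v,\ q'_v$ | $\mathsf P,\ \mathsf Q$ | $L_u$ |
| $v=r$ | $p'_r,\ q'_r$ | $\mathsf P',\ \mathsf Q'$ | $\emptyset$ |

The only other host edges are $g_vq'_v$, for internal $v$. For a leaf $v$, the set $S_v=\{\ell_v,p_v,q_v,p'_v,q'_v\}$ is an atom, called a *slot*. For an internal node $v$, the sets $E_v=\{e_v,f_v,p'_v\}$, $\{g_v\}$ and $\{q'_v\}$ are atoms. Let $H$ be the set of host vertices.

**The guest.** Take disjoint index sets $J_1,\dots,J_m$ with $|J_i|=n_i$, and let $J$ be their union. For $j\in J$, create vertices $x_j,a_j$ of colour $\mathsf P$ and a vertex $b_j$ of colour $\mathsf Q$. Make these three vertices adjacent to all of $L$, and add the edge $a_jb_j$. For $i\in[m]$, create a *hub* $c_i$ of colour $\mathsf R$, adjacent exactly to the $a_j$ with $j\in J_i$. The guest atoms are the *pieces* $\{x_j,b_j\}$ and the singletons $\{a_j\}$ and $\{c_i\}$.

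**Standard sets.** Put $H_v=S_v$ for a leaf $v$. For an internal node $v$, put
$$H_v^0=H_y\cup H_z,\qquad H_v^1=H_v^0\cup E_v,\qquad H_v^2=H_v^1\cup\{g_v\},\qquad H_v=H_v^2\cup\{q'_v\}.\tag{1}$$
These sets, including the slots, are called *standard*. Note that $H_r=H$.

Let $P_v$ and $Q_v$ be the sets of vertices of colours $\mathsf P$ and $\mathsf Q$ in $H_v\setminus\{p'_v,q'_v\}$. For internal $v$, let $P_v^-=P_v\setminus\{g_v\}$. By construction,
$$\emptyset\ne\mu(w)\subseteq L_v\quad\text{for every } w\in P_v\cup Q_v.\tag{2}$$

We divide each standard set into five *classes*.

| set | classes |
|---|---|
| $H_v$ | $P_v,\ \ \{p'_v\},\ \ Q_v,\ \ \{q'_v\},\ \ L_v$ |
| $H_v^2$ | $P_v^-,\ \ \{g_v\},\ \ \{p'_v\},\ \ Q_v,\ \ L_v$ |
| $H_v^1$ | $P_v^-,\ \ \{p'_v\},\ \ Q_v,\ \ L_y,\ \ L_z$ |
| $H_v^0$ | $P_y\cup\{p'_z\},\ \ P_z\cup\{p'_y\},\ \ Q_v,\ \ L_y,\ \ L_z$ |

**Observation 1.** *Let $K$ be one of $H_v$, $H_v^2$, $H_v^1$. Two vertices in different classes of $K$ differ in colour or in their neighbours in $H\setminus K$.*

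Indeed, for $v\neq r$, the vertices $p'_v$ and $q'_v$ have a non-neighbour in $L\setminus L_v$, while by (2) the vertices of $P_v\cup Q_v$ have none. For $v=r$, these two vertices have their own colours. In $H_v^2$, the outside vertex $q'_v$ distinguishes $g_v$ from the other vertices of its colour. In $H_v^1$, the outside vertex $g_v$ distinguishes $L_y$ from $L_z$.

### 4.2 Building the graph

**Proposition 1 (Completeness).** *If $(T,n_1,\dots,n_m)$ is a yes-instance, then $\mathbf G$ has a faithful $7$-derivation.*

*Proof.* Let $v_1,\dots,v_m$ be nodes whose clades partition the leaves and have sizes $n_1,\dots,n_m$. Choose a bijection $\varphi$ from $J$ to the leaves that maps each $J_i$ onto the clade of $v_i$. Put
$$\widehat H_v=H_v\cup\{x_j,a_j,b_j:\varphi(j)\le v\}\cup\{c_i: v_i\le v\}.$$
If $v<v_i$ for some $i$, let $\Lambda_v=\{a_j:\varphi(j)\le v\}$. Otherwise, let $\Lambda_v=\{c_i:v_i\le v\}$. Let $\widehat P_v$ and $\widehat Q_v$ be the sets of vertices of colours $\mathsf P$ and $\mathsf Q$ in $\widehat H_v\setminus(\Lambda_v\cup\{p'_v,q'_v\})$.

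We construct bottom-up a faithful $7$-derivation of $\widehat H_v$ whose root partition refines
$$\widehat P_v,\quad \widehat Q_v,\quad L_v,\quad \{p'_v\},\quad \{q'_v\},\quad \Lambda_v.\tag{3}$$
Atoms are derived with singleton blocks.

Let $v=\varphi(j)$ be a leaf. Unite $S_v$ with $\{x_j,b_j\}$, using seven singleton blocks. Then add $a_j$, using the block $\{p_v,x_j\}$ and six singletons. The crossing edges $a_j\ell_v$ and $a_jb_j$ join singleton blocks.

Let $v$ be internal. The set $\Lambda=\Lambda_y\cup\Lambda_z$ has colour $\mathsf P$ if $v\le v_i$ for some $i$, and colour $\mathsf R$ otherwise. Put
$$U_y=\widehat P_y\cup\{p'_z\},\quad U_z=\widehat P_z\cup\{p'_y\},\quad W_y=\widehat Q_y\cup\{q'_z\},\quad W_z=\widehat Q_z\cup\{q'_y\}.$$
By (2), $U_y$ and $W_y$ are complete to $L_z$, while $U_z$ and $W_z$ are complete to $L_y$. Let $U=U_y\cup U_z\cup\{e_v,f_v\}$ and $W=W_y\cup W_z$. We perform four unions.

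| union | the seven blocks | blocks joined by crossing edges |
|---|---|---|
| $\widehat H_y$ with $\widehat H_z$ | $U_y,\ U_z,\ W_y,\ W_z,\ L_y,\ L_z,\ \Lambda$ | $U_y,W_y$ to $L_z$; $U_z,W_z$ to $L_y$; $\Lambda$ to $L_y,L_z$ if its colour is $\mathsf P$ |
| add $E_v$ | $U_y\cup\{e_v\},\ U_z\cup\{f_v\},\ \{p'_v\},\ W,\ L_y,\ L_z,\ \Lambda$ | the first to $L_z$; the second to $L_y$; $\{p'_v\}$ to $L_y,L_z$ |
| add $g_v$ | $U,\ \{g_v\},\ \{p'_v\},\ W,\ L_y,\ L_z,\ \Lambda$ | $\{g_v\}$ to $L_z$ |
| add $q'_v$ | $U,\ \{g_v\},\ \{p'_v\},\ W,\ \{q'_v\},\ L_v,\ \Lambda$ | $\{q'_v\}$ to $L_v$ and $\{g_v\}$ |

Each pair listed in the last column is complete. In each row, the blocks are monochromatic and satisfy (D1).

If $v$, leaf or internal, is none of the $v_i$, then the last partition refines (3). If $v=v_i$, we add $c_i$ by one more union. Its blocks are $\{c_i\}$, the neighbourhood $\{a_j:j\in J_i\}$ of $c_i$, the remaining vertices of $\widehat P_v$, and $\widehat Q_v$, $L_v$, $\{p'_v\}$, $\{q'_v\}$. These seven blocks satisfy (D1) and (D2), and they refine (3).

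Taking $v=r$ completes the proof. ∎

**Proposition 2.** *For every instance, a faithful $8$-derivation of $\mathbf G$ can be computed in polynomial time.*

*Proof.* Omitting the guest vertices from the unions above gives a faithful $6$-derivation of the host, whether or not the instance has a solution. Its root partition refines the five colour classes of $H$.

We derive the guest separately. First unite $\{x_j,b_j\}$ with $a_j$, using singleton blocks. Next unite these triples over $j\in J_i$, with one block each for the vertices $x_j$, $a_j$ and $b_j$. Add $c_i$ as a fourth block. Then unite the results over $i\in[m]$, with the three colour classes as blocks.

Finally, unite the host and the guest, keeping their five and three colour classes as eight distinct blocks. The crossing edges join $L$ to the guest classes of colours $\mathsf P$ and $\mathsf Q$, and both classes are complete to $L$. ∎

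### 4.3 Recovering the clades

We first show that six blocks leave no choice in how the host is assembled. The classes of a standard set are *separated at* a node $X$ containing it if no block of $X$ meets two of them.

**Lemma 7 (Rigidity).** *Let $X$ be a node of a faithful derivation of the host. Suppose that $X$ is a standard set other than a slot, that its classes are separated at $X$, and that it has at most six blocks. Then:*

1. *the children of $X$ are the two sets whose union defines $X$ in (1);*
2. *the classes of each standard child of $X$ are separated at $X$;*
3. *if $X=H_v^1$, then $X$ has exactly six blocks.*

*Proof.* At least four of the five classes of $X$ are blocks, and the fifth consists of at most two blocks. Each atom in $X$ lies in one child. Two atoms joined by an edge that does not cross $X$ lie in the same child. We use the following edges.

- **(a)** For distinct leaves $s,s'$, both $p_s\ell_{s'}$ and $q_s\ell_{s'}$ are edges.
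- **(b)** For internal $u$, each of $e_u$, $g_u$, $q'_u$ has a neighbour in $L_u$.

Condition (D2) gives three ways to see that an edge does not cross $X$.

- **(c)** If $L_u$ is a block, then no edge between $P_u\cup Q_u$ and $L_u$ crosses. This follows from (2).
- **(d)** If a block contains all $p_s$ with $s\le u$, or all $q_s$ with $s\le u$, then no edge between that block and $L_u$ crosses. This holds because $\ell_s$ is adjacent to neither $p_s$ nor $q_s$.
- **(e)** The edge $g_uq'_u$ does not cross unless $g_u$ is alone in its block. This holds because $q'_u$ has no other neighbour of colour $\mathsf P$.

*Case $X=H_v$.* Either $L_v$ is a block, or both $P_v$ and $Q_v$ are blocks. By (c) or (d), no edge between $P_v\cup Q_v$ and $L_v$ crosses. By (a) and (b), all atoms of $H_v^2$ lie in one child. The children are therefore $H_v^2$ and $\{q'_v\}$.

*Case $X=H_v^2$.* The same argument, with $P_v^-$ in place of $P_v$, shows that the children are $H_v^1$ and $\{g_v\}$.

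*Case $X=H_v^1$.* Suppose that $P_v^-$ is a block. By (d), (a) and (b), one child contains all slots of $X$, all $E_u$ with $u\le v$, and all $g_u$ with $u<v$. By (e), it also contains the remaining atoms $\{q'_u\}$. This child would be all of $X$, which is impossible.

Hence $P_v^-$ consists of two blocks, which proves (3) of the statement. Moreover, $Q_v$, $L_y$ and $L_z$ are blocks. Apply (d) to $Q_v$. By (a) and (b), one child contains all slots of $X$ and all atoms $\{q'_u\}$ with $u<v$. Apply (c) to $L_y$ and $L_z$. By (b), the same child contains all $E_u$ and $g_u$ with $u<v$. The children are therefore $H_v^0$ and $E_v$.

It follows that the edges from $e_v$ to $L_z$ and from $f_v$ to $L_y$ cross $X$. So the block of $e_v$ is complete to $L_z$, and the block of $f_v$ is complete to $L_y$. Since $e_v$ has no neighbour in $L_y$, these blocks are distinct, and they partition $P_v^-$. Every vertex of $P_y\cup\{p'_z\}$ has a non-neighbour in $L_y$, so it lies in the block of $e_v$. Symmetrically, $P_z\cup\{p'_y\}$ lies in the block of $f_v$. Thus the classes of $H_v^0$ are separated at $X$.

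*Case $X=H_v^0$.* For each $u\in\{y,z\}$, either $L_u$ or the class containing $P_u$ is a block. By (c) or (d), no edge between $P_u$ and $L_u$ crosses. By (a) and (b), the slots of $H_u$ and the atoms $E_{u'}$ and $\{g_{u'}\}$ with $u'\le u$ lie in one child.

If $Q_v$ were a block, then by (d), (a) and (b), all slots and all atoms $\{q'_{u'}\}$ of $X$ would lie in one child. That child would be all of $X$. So $Q_v$ is not a block, and the two classes of colour $\mathsf P$ are blocks. Each has at least two vertices. By (e), each of $H_y$ and $H_z$ lies in one child. They are therefore the two children.

This proves statement (1). We proved statement (2) above for the child $H_v^0$. For every other standard child, it follows from Observation 1 and Lemma 2. ∎

From now on, let $\mathsf D$ be a faithful $7$-derivation of $\mathbf G$. A node is *loaded* if it contains a piece. Let $X$ contain the piece $\{x_j,b_j\}$, where $j\in J_i$. The *front* of this piece in $X$ is:

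- $b_j$, if $a_j\notin X$;
- $a_j$, if $a_j\in X$ and $c_i\notin X$;
- $c_i$, if both $a_j$ and $c_i$ lie in $X$.

**Observation 2.** *In these three cases, the block of the front is, respectively, $\{b_j\}$, a subset of $\{a_{j'}:j'\in J_i\}$, or a set of hubs. In particular, at most six blocks of a loaded node meet $H$.*

The first two cases follow from Lemma 2, applied to the outside neighbour $a_j$ or $c_i$, together with monochromaticity. The third holds because only hubs have colour $\mathsf R$.

**Lemma 8.** *If a loaded node $X$ meets $L$, then $X\cap H$ is a standard set and meets at least five blocks of $X$.*

*Proof.* The set $K=X\cap H$ is a union of atoms and a node of the faithful derivation $\mathsf D|_H$. Each proper ancestor of $K$ gets its partition from an ancestor of $X$. By Observation 2, it has at most six blocks.

The root $H$ is standard, and its classes have distinct colours. Apply Lemma 7 along the path from $H$ down to $K$. Every node on this path meets $L$, whereas $E_v$, $\{g_v\}$ and $\{q'_v\}$ do not. So every node on the path is standard, and its classes are separated at its parent and, by (D1), at the node itself.

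If $K\neq H$, the classes of $K$ are thus separated at an ancestor of $X$, and hence at $X$. If $K=H$, they are separated by their colours. ∎

For $j\in J$, let $X_j$ be the lowest node of $\mathsf D$ that contains the piece $\{x_j,b_j\}$ and meets $L$.

**Lemma 9.** *There is a bijection $\varphi$ from $J$ to the leaves of $T$ such that $X_j\cap H=S_{\varphi(j)}$ for every $j\in J$.*

*Proof.* The child of $X_j$ that contains $\{x_j,b_j\}$ is disjoint from $L$. Suppose that a host vertex $w$ shares a block of $X_j$ with $x_j$ or $b_j$. Both $x_j$ and $b_j$ are adjacent to all of $L$, so Lemma 2 makes $w$ adjacent to all of $L$. But $w$ has colour $\mathsf P$ or $\mathsf Q$, so $\mu(w)\ne\emptyset$, a contradiction.

By Lemma 8, the seven blocks of $X_j$ are therefore five blocks meeting $H$, the block of $x_j$, and the block of $b_j$. By Observation 2, every front in $X_j$ lies in the last of these. Each front thus has colour $\mathsf Q$ and is alone in its block, so it equals $b_j$. Consequently, $X_j$ contains no other piece.

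The nodes $X_j$ are therefore pairwise disjoint. Each of them meets $L$, and $|J|=|L|$. So each contains exactly one vertex $\ell_{\varphi(j)}$ of $L$, and $\varphi$ is a bijection. The only standard set whose intersection with $L$ is $\{\ell_{\varphi(j)}\}$ is $S_{\varphi(j)}$. ∎

**Proposition 3 (Soundness).** *If $\mathbf G$ has a faithful $7$-derivation, then $(T,n_1,\dots,n_m)$ is a yes-instance.*

*Proof.* We show that each set $\varphi(J_i)$ is a clade.

A node of $\mathsf D$ whose host part properly contains a slot contains the corresponding $X_j$, so it is loaded. Hence every node of $\mathsf D|_H$ that properly contains a slot has at most six blocks. Applying Lemma 7 from the root downwards shows that every standard set is a node of $\mathsf D|_H$, and that each $H_v^1$ has exactly six blocks.

For internal $v$, let $N_v$ be the lowest node of $\mathsf D$ with $N_v\cap H=H_v^1$. If $\varphi(j)\le v$, then $N_v$ contains $X_j$. Conversely, if $N_v$ contains $\{x_j,b_j\}$, then it contains $X_j$, so $\varphi(j)\le v$. Thus $N_v$ contains exactly the pieces with $\varphi(j)\le v$. Six blocks of $N_v$ meet $H$, so all its fronts lie in the one remaining block $B$.

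We claim that *a clade that meets $\varphi(J_i)$ either is contained in $\varphi(J_i)$ or contains it.* Suppose that the clade of $v$ meets both $\varphi(J_i)$ and $\varphi(J_{i'})$, where $i'\ne i$. Then $v$ is internal. By Observation 2, $B$ consists of hubs and contains $c_i$ and $c_{i'}$. These two hubs have disjoint neighbourhoods, so by Lemma 2 the node $N_v$ contains every $a_j$ with $j\in J_i$.

Suppose that $b_j\notin N_v$ for some $j\in J_i$. The only neighbour of $b_j$ of colour $\mathsf P$ is $a_j$. By Lemma 2, $a_j$ is then alone in its block, which would be an eighth block. Hence $N_v$ contains all pieces with $j\in J_i$, and the claim follows.

Let $v$ be the lowest node of $T$ whose clade contains $\varphi(J_i)$. If $v$ is a leaf, then $\varphi(J_i)$ is its clade. Otherwise, the clade of each child of $v$ meets $\varphi(J_i)$ without containing it. By the claim, both are contained in $\varphi(J_i)$. So again $\varphi(J_i)$ is the clade of $v$. ∎

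### 4.4 The reduction

*Proof of Theorem 1.* By Lemma 1, a $k$-derivation is a polynomial certificate, so the problem is in NP.

Given an instance of Clade Partition, construct $\mathbf G$ as in Section 4.1. Introduce $k-7$ new colours, and add to every atom one isolated vertex of each new colour. Call the result $\mathbf G_k$.

The annotated graph $\mathbf G_k$ is $k$-admissible. It has $k-1$ colours, and its atoms have at most $5+(k-7)=k-2$ vertices. As pivots, take $p_v$ in $S_v$, $e_v$ in $E_v$, $x_j$ in $\{x_j,b_j\}$, and the original vertex in each singleton atom. The graph of $\mathbf G$ is well connected: any $x_j$ is adjacent to all of $L$, every vertex outside $L$ other than a hub has a neighbour in $L$, and every hub is adjacent to some $a_j$. Finally, each new vertex differs in colour from the pivot of its atom.

For $d\ge7$, the annotated graph $\mathbf G$ has a faithful $d$-derivation if and only if $\mathbf G_k$ has a faithful $(d+k-7)$-derivation. In one direction, derive the enlarged atoms with singleton blocks, and add one block for each new colour at every node above them. In the other direction, restrict to the original vertices. A node that is a union of atoms loses at least $k-7$ blocks, and a node inside an atom retains at most five vertices.

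Apply Theorem 2 to $\mathbf G_k$ to obtain a graph $G^*$ in polynomial time. By Propositions 1 and 3 and the equivalence above with $d=7$, we have $\mathsf{cw}(G^*)\le k$ if and only if the instance of Clade Partition is a yes-instance. Hardness follows from Lemma 3. Finally, Proposition 2, the case $d=8$, and the second part of Theorem 2 produce a $(k+1)$-expression of $G^*$ in polynomial time. ∎
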